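\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Separating the s and d$_{x^2-y^2}$ Wave Components of a Highly Twinned Superconductor by Josephson Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that Josephson experiments on a highly twinned orthorhombic superconductor such as YBCO can establish which of its $s$- and $d$-wave components is predominant, and the magnetic flux needed to do so is found. For a uniform barrier and equally weighted twins, the critical currents left at the Fraunhofer minima give the ratio of the components, within an optimal factor, once the flux exceeds half a flux quantum per twin. At lower flux one component can be hidden to exponential accuracy. For an arbitrary, unknown barrier, sufficiently deep minima prove that the component seen in zero field is the predominant one. This test needs one flux quantum per twin, and that threshold is also sharp. Neither the positions of the twin boundaries nor the phase of the current need be known.
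\end{abstract}

\maketitle

{\it Introduction.}
In an orthorhombic superconductor such as YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) the $s$ and $d_{x^2-y^2}$ order parameters are necessarily mixed \cite{Li}, and their relative sign reverses at every twin boundary. Walker \cite{Walker} showed that a Josephson current averaged over equally weighted twins retains only one of them. The $d$-wave component survives if the state is odd under reflection in the twinning plane, and the $s$-wave component survives if it is even. He concluded that highly twinned samples reveal this parity but cannot reveal which component is larger.

Direct Josephson comparisons of the two components have therefore been made on untwinned crystals \cite{Wollman,Brawner} and films \cite{Smilde,Kirtley}. In a twinned control film the smaller component averaged out, as expected \cite{Smilde}. Junctions across a single boundary have confirmed the sign reversal \cite{Kouz}, while work on junctions across many boundaries has concentrated on the origin of the net $c$-axis current \cite{Sun,Sigrist,Haslinger}.

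The field dependence of the critical current contains more than the average. It gives the modulus of the Fourier transform of the current density \cite{Dynes}, although this does not fix the density itself \cite{Zappe}. Fluctuations of the density fill in the Fraunhofer minima \cite{Yanson}, and an alternating density moves weight to high fields \cite{Hilgenkamp,Mints}. To use these effects on a twinned crystal one needs statements that hold for an unknown arrangement of twins, a finite range of field and, if possible, an unknown barrier. I am not aware of such statements in the literature.

Below, I derive three. First, for a uniform barrier the Fraunhofer minima bound the alternating component from both sides, as soon as the flux exceeds half a flux quantum per twin. Second, Walker's conclusion extends from zero field to fields below that value, so the threshold is sharp. Third, and this is the main result, an inequality valid for every barrier allows the predominant component to be identified from the critical currents, the number of twins and a lower bound on their weights.

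{\it Josephson currents from a twinned face.}
I use the description of the twins given in \cite{Walker}. Consider an interface with an $s$-wave superconductor such as Pb, whose normal lies in the basal plane at an angle $\theta$ to the $a$ axis of twin 1. The Josephson amplitude of that twin is $g(\theta)=d(\theta)+s(\theta)$. Both terms are even in $\theta$, and $\theta\to\theta+\pi/2$ reverses $d$ while leaving $s$ unchanged. The amplitude of twin 2 is $\pm g(\pi/2+\delta-\theta)$, where $\delta$ is the small orthorhombic misalignment. The upper sign is for even boundaries and the lower sign for odd ones.

Take the nominal (100) face, $\theta=\delta/2$, and write $d=d(\delta/2)$, $s=s(\delta/2)$. The two twins contribute $d+s$ and $\pm(s-d)$. The critical current density, integrated along $c$, is therefore
\begin{equation}
j(x)=t(x)\,[\,\bar g+\tilde g\,\sigma(x)\,],
\label{j}
\end{equation}
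where $\sigma=+1$ in twin 1 and $\sigma=-1$ in twin 2. Here $(\bar g,\tilde g)=(d,s)$ for odd boundaries and $(s,d)$ for even boundaries. The integrable function $t(x)\ge0$ describes the barrier. Equation (\ref{j}) covers both families of twinning planes if the $d$-wave order parameter has the same sign in the two, which is the case favored in \cite{Walker}.

On the perpendicular face the bracket in (\ref{j}) becomes $\pm(\bar g-\tilde g\sigma)$. A corner SQUID on equally weighted twins thus tells whether $\bar g$ is $d$ or $s$. What remains is to compare $|\tilde g|$ with $|\bar g|$. I call the larger one predominant, since this is the property that a corner SQUID tests on an untwinned crystal.

Let a field along $c$ put a flux $\phi\Phi_0$ through the junction. The coordinate $x\in[0,1]$ is the fraction of this flux lying between one edge and the point considered. For uniform magnetic thickness it is the distance in units of the junction width $W$. Otherwise the Jacobian is included in $t$. Screening is neglected for now, so that the critical current is $|J(\phi)|$, with
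\begin{equation}
J(\phi)=\int_0^1 j(x)\,e^{2\pi i\phi x}\,dx .
\end{equation}
The currents $I_n=|J(n)|$ at integer flux are the moduli of the Fourier coefficients $j_n$ of $j$. For $n\neq0$ they are the currents at the positions of the Fraunhofer minima, and vanish if $j$ is constant.

It is convenient to join the two edges, making $x$ a coordinate on a circle. Then $\sigma$ changes sign $N=2m$ times, where $N$ is the number of boundaries crossing the junction, rounded up to an even integer. The mean $\sigma_0$ of $\sigma$ is the difference of the twin weights. Suppose that $I_n$ is measured for $|n|<L$, and put
\begin{equation}
\mu=\frac{N}{2L}=\frac mL .
\end{equation}
The measurement then reaches $1/2\mu$ flux quanta per twin. In the bounds below, $N$ may be replaced by any even upper bound.

{\it Uniform barrier.}
Let $t=1$. Then $I_0=|\bar g+\tilde g\sigma_0|$, while $I_n=|\tilde g\sigma_n|$ for $n\ne0$. Since $\sum_n|\sigma_n|^2=1$, the sum of $I_n^2$ over all $n\neq 0$ equals $\tilde g^2(1-\sigma_0^2)$ for every arrangement of twins. Only the partial sum
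\begin{equation}
S=\sum_{0<|n|<L}I_n^2
\end{equation}
is measurable, and the missing terms have to be bounded.

The functions $\sigma(x+y)$ and $\sigma(x)$ differ on a set of length at most $Ny$. By Parseval's identity,
\begin{equation}
\sum_n|\sigma_n|^2(1-\cos2\pi ny)\le 2Ny .
\label{shift}
\end{equation}
Following Chernykh's proof of the Jackson inequality \cite{Chernykh}, average this over $0\le y\le1/2L$ with the normalized weight $\pi L\sin2\pi Ly$. The average of $y$ is $1/4L$, and the average of $\cos2\pi ny$ is
$$
\frac{\cos^2(\pi n/2L)}{1-n^2/L^2}.
$$
This never exceeds 1, and it is zero or negative for $|n|\ge L$. Hence $\sum_{|n|\ge L}|\sigma_n|^2\le\mu$, and
\begin{equation}
(1-\sigma_0^2-\mu)\,\tilde g^2\le S\le(1-\sigma_0^2)\,\tilde g^2 .
\label{sum}
\end{equation}
For equal weights and $\mu<1$ this becomes
\begin{equation}
\frac{\sqrt S}{I_0}\le\left|\frac{\tilde g}{\bar g}\right|
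\le\frac{1}{\sqrt{1-\mu}}\,\frac{\sqrt S}{I_0}.
\label{ratio}
\end{equation}
The ratio of the two components is thus measured on exactly the samples considered in \cite{Walker}. At five flux quanta per twin the two bounds differ by less than 6\%.

The factor $1-\mu$ cannot be improved. Fix $\eta>0$, place $N-2$ twins of width $w=1/[2(1+\eta)L]$ side by side, and divide the rest of the junction into two equal twins. The narrow twins contribute at most $|\tan(\pi nw)|/\pi|n|=O(1/L)$ to each $\sigma_n$ with $0<|n|<L$. Their contribution therefore has total square $O(1/L)$. The contribution of the wide twins has total square at most their combined length. As $L\to\infty$ at fixed $\mu<1$, it follows that $S/\tilde g^2\le1-\mu/(1+\eta)+o(1)$, and $\eta$ is arbitrary.

{\it Low fields.}
If all twins have the same width, $\sigma_n=0$ for $|n|<m$. For $\mu\ge1$ the measured $I_n$ are then independent of $\tilde g$. One might hope to do better by using noninteger flux, or by measuring the phase of $J$. The following construction shows that neither lowers the threshold.

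Put $\nu=(N-1)/2$, choose a maximum flux $0<K<\nu$, and define
$$
a=\sqrt{\nu/K},\quad \Delta=\nu/a-K,\quad \gamma=(\sqrt\nu-\sqrt K)^2 ,
$$
so that $(a-1)\Delta=\gamma$. The theorem of Hobby and Rice \cite{Hobby} states that, given $k$ real integrable functions on an interval, some function with values $\pm1$ and at most $k$ sign changes is orthogonal to all of them. There is therefore a twin pattern with at most $N-1$ boundaries for which
$$
f(\zeta)=\int_0^1\sigma(x)\,e^{2\pi i\zeta(x-1/2)}dx
$$
vanishes at $\zeta=l/a$ for all integers $|l|\le m-1$. These are $N-1$ real conditions, and the one with $l=0$ makes the weights equal.

For real $|\phi|\le K$, introduce a Gaussian multiplier as in sampling theory \cite{Schmeisser}:
$$
G(\zeta)=\frac{f(\zeta)}{\sin\pi a\zeta}\,
\exp\!\left[-\frac{\pi\gamma(\zeta-\phi)^2}{2\Delta^2}\right].
$$
This is analytic in the rectangle $|{\rm Re}\,\zeta|\le\nu/a$, $|y|\le\Delta$, where $y={\rm Im}\,\zeta$. Also $|f|\le e^{\pi|y|}$. On the vertical sides $|\sin\pi a\zeta|=\cosh\pi ay$ and ${\rm Re}(\zeta-\phi)^2\ge\Delta^2-y^2$, so that
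$$
|G|\le2\exp\!\left[-\pi\gamma\left(\frac12+\frac{|y|}{\Delta}-\frac{y^2}{2\Delta^2}\right)\right]\le2e^{-\pi\gamma/2}.
$$
On the horizontal sides $|\sin\pi a\zeta|\ge\sinh\pi a\Delta$ and $a\Delta\ge\gamma$, which gives $|G|\le2e^{-\pi\gamma/2}/(1-e^{-2\pi\gamma})$. By the maximum principle this last expression bounds $|f(\phi)|$. It is less than $3e^{-\pi\gamma/2}$ when $e^{-\pi\gamma/2}<1/3$, and $|f(\phi)|\le1$ in any case. Hence, for $t=1$ and all $|\phi|\le K$,
\begin{equation}
\bigl|J(\phi)-J(\phi)|_{\tilde g=0}\bigr|
\le3|\tilde g|\,e^{-\frac\pi2(\sqrt\nu-\sqrt K)^2}.
\label{hide}
\end{equation}

If $K$ is a fixed fraction of $N/2$, the right side is exponentially small in $N$. A crystal with $|\tilde g|\gg|\bar g|$ can then imitate one with $\tilde g=0$, in amplitude and phase, over the whole field range. Walker's conclusion is the case of vanishing field. Equations (\ref{ratio}) and (\ref{hide}) together show that, for large $N$, it ceases to hold at half a flux quantum per twin.

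{\it Arbitrary barrier.}
A rough barrier also fills in the minima. It can even empty them, since $t\propto1/(\bar g+\tilde g\sigma)$ makes $j$ constant whenever $|\tilde g|<|\bar g|$. The value of $\tilde g/\bar g$ therefore cannot be found without information about $t$. No barrier, however, can remove the sign changes that $j$ has when $|\tilde g|>|\bar g|$.

Assume $I_0\ne0$, and form the weighted sum
\begin{equation}
F=\frac1{I_0^2}\sum_{0<|n|<L}\left(1-\frac{|n|}L\right)I_n^2 .
\end{equation}
Let $q$ be a lower bound on the weight of the less abundant twin, and suppose that $\mu<q$. I will show that if $|\tilde g|\ge|\bar g|$, then for every barrier, every arrangement of twins and every $u$ with $\mu<u<q$,
\begin{equation}
\frac{F}{1+F}\ \ge\ \frac{(u-\mu)^2}{u-\mu+\mu h^2},
\label{main}
\end{equation}
where
\begin{equation}
h=\frac{2\tau}{1-\tau^2},\qquad
\tau=\frac{\tan(\pi u/2)}{\tan(\pi q/2)} .
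\label{h}
\end{equation}
A measured violation of (\ref{main}) proves that $\bar g$ is predominant.

The inequality is related to the Sturm--Hurwitz theorem, according to which a function without low harmonics must change sign often (see \cite{Eremenko}). The quantitative versions of that theorem in \cite{Steinerberger,Jiang} involve norms that depend on the high harmonics. They cannot be used here, because those harmonics are not measured and the barrier can make them arbitrarily large.

To derive (\ref{main}), choose the overall sign so that $j_0>0$. If $|\tilde g|\ge|\bar g|$, the twins of one type form a set $E$ with $j\le0$ on $E$ and $j\ge0$ elsewhere. The right side of (\ref{main}) decreases with $\mu$ and increases with $q$. It is thus enough to treat the case in which $E$ consists of exactly $m$ separated arcs $(\alpha_i,\beta_i)$ of total length $q$, where now $0<q<1$.

The first step is to encode the twin pattern in a rational function of $z=e^{2\pi ix}$,
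\begin{equation}
X(z)=-\prod_{i=1}^m e^{i\pi(\beta_i-\alpha_i)}\,
\frac{1-ze^{-2\pi i\beta_i}}{1-ze^{-2\pi i\alpha_i}} .
\end{equation}
On the circle the $i$th factor equals $\sin\pi(x-\beta_i)/\sin\pi(x-\alpha_i)$, which is negative just on the $i$th arc. So $X$ is real there and positive just on $E$, and
\begin{equation}
jX\le0 .
\label{sign}
\end{equation}

As in the work of Stein and Weiss \cite{Stein}, the distribution of the values of $X$ depends only on $q$. Each factor maps the unit disk onto the upper half plane. The sum of their arguments is a bounded harmonic function, equal to $\pi$ on $E$ and to zero on the rest of the circle. Hence $-X$ also maps the disk into the upper half plane, and $-X(0)=e^{i\pi q}$. For $\lambda>0$ the function
$$
\frac1\pi\left[\arg(e^{-\lambda}-X)-\arg(e^{\lambda}-X)\right]
$$
is bounded and harmonic in the disk. Its boundary value is 1 where $e^{-\lambda}<X<e^\lambda$ and zero almost everywhere else. The length of that set is therefore the value at $z=0$, namely
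$$
\frac2\pi\arctan\left[\tanh\frac\lambda2\,\tan\frac{\pi q}2\right].
$$
Choose $\lambda$ so that this length is $u$. Then $\tanh(\lambda/2)=\tau$ and $\sinh\lambda=h$.

The second step is to pass to finite matrices. Take $L$ equally spaced points $x_k=x_0+k/L$, and write $X_k$ for the value of $X$ at $x_k$. Let $\Gamma$ be the set of indices with $e^{-\lambda}<X_k<e^\lambda$. The average of $|\Gamma|$ over $x_0$ is $uL$. One can therefore choose $x_0$ so that $|\Gamma|\ge uL$ and no $x_k$ is a pole of $X$.

Represent a polynomial $V(z)$ of degree less than $L$ by the vector $v$ whose components are its values at the $x_k$, divided by $\sqrt L$. This is a unitary correspondence, for the inner product $\int_0^1V^*V'dx$. Define the Hermitian matrix $A$ by
$$
v^\dagger Av'=\int_0^1 j\,V^*V'\,dx .
$$
In the basis $1,z,\dots,z^{L-1}$ it is the Toeplitz matrix of the $j_n$, so that
\begin{equation}
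{\rm tr}\,A=Lj_0,\qquad {\rm tr}\,A^2=Lj_0^2(1+F).
\label{traces}
\end{equation}

Now keep only the polynomials that vanish at the $m$ poles of $X$ and at all $x_k$ with $k\notin\Gamma$. They form a space of dimension
\begin{equation}
r\ge|\Gamma|-m\ge(u-\mu)L .
\label{rank}
\end{equation}
For these polynomials $XV$ is again a polynomial of degree less than $L$. Its vector is $Dv$, where $D={\rm diag}(X_k)$. Since $D$ is positive on $\Gamma$, the space has a basis with $v_i^\dagger Dv_l=\delta_{il}$. Put
$$
P=\sum_{i=1}^r v_iv_i^\dagger,\qquad H=\tfrac12(DP+PD).
$$
Then ${\rm tr}\,H=r$, and (\ref{sign}) gives
\begin{equation}
{\rm tr}\,AH=\sum_{i=1}^r\int_0^1 jX|V_i|^2dx\le0 .
\label{neg}
\end{equation}

The third step is to bound the size of $H$, whose entries vanish unless both indices lie in $\Gamma$. On that block $Y=D^{1/2}PD^{1/2}$ is an orthogonal projection of rank $r$, and
$$
H_{kl}=Y_{kl}\cosh\left(\tfrac12\ln\frac{X_k}{X_l}\right).
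$$
The square of the last factor is 1 for $k=l$ and at most $1+h^2$ otherwise. The off-diagonal entries of $Y$ have the same moduli as those of the projection $1-Y$. The sum of their squared moduli is thus at most $|\Gamma|-r\le m$, and
\begin{equation}
{\rm tr}\,H^2\le r+mh^2 .
\label{norm}
\end{equation}

Finally, put $B=1-A/[j_0(1+F)]$. Equation (\ref{traces}) gives ${\rm tr}\,B^2=LF/(1+F)$, and (\ref{neg}) gives ${\rm tr}\,BH\ge r$. The Schwarz inequality and (\ref{norm}) then yield
$$
\frac F{1+F}\ge\frac{r^2}{L(r+mh^2)} .
$$
The right side increases with $r$, and substituting (\ref{rank}) completes the derivation of (\ref{main}).

The result is sharp at both ends of its range. For $\mu\to0$ one may let $u\to q$, and the bound tends to $F\ge q/(1-q)$, which is Cantelli's inequality. This limit is attained by $t=1$ and $|\tilde g|=|\bar g|$, with $j$ vanishing on the less abundant twin.

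For $\mu>q$, on the other hand, no positive bound exists. Let $j$ be nonnegative, have period $1/L$, and vanish outside narrow strips. Then $F=0$. The gaps between the strips have lengths just under $1/L$, so $m$ twins of total weight $q<m/L$ can be placed inside them. This $j$ has the form (\ref{j}) with $|\tilde g|>|\bar g|$ and $t=0$ on those twins. The threshold for an arbitrary barrier is therefore $L=N/2q$, or one flux quantum per twin for equal weights. Between the two ends I do not claim that (\ref{main}) is optimal.

For equal weights $h=\tan\pi u$. The choice $u=1/3$, allowed for $\mu<1/3$, gives the simple form
\begin{equation}
\frac F{1+F}\ge\frac{(1-3\mu)^2}{3(1+6\mu)} .
\end{equation}
Thus $\bar g$ is predominant if $F<1/23$ at $L=3N$, or if $F<49/431\approx0.11$ at $L=5N$. For comparison, the ratio 1.8 between the critical current densities along $b$ and $a$ in untwinned YBCO \cite{Smilde} corresponds to $|s/d|=2/7$. A uniform junction with this ratio and odd boundaries has $F\le4/49\approx0.08$, and would pass the second test. More generally, every uniform junction with equal weights and $|\tilde g|<|\bar g|$ passes at sufficiently large $L$, because $F\le\tilde g^2/\bar g^2<1$.

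When the test is passed, $j$ has a single sign on each face. The phase shift of a corner SQUID is then $\pi$ if $\bar g=d$ and zero if $\bar g=s$, whatever the weights and the barriers. Both the twin-boundary parity and the predominant symmetry follow, and the assumption of equal weights made in \cite{Walker} is no longer needed.

{\it Screening and imperfections.}
Since $S$ and $F$ contain many terms, one must check that small corrections do not accumulate. For an overlap junction of uniform magnetic thickness, the phase difference $\chi$ at bias current $I$ obeys
$$
\chi''=\frac\kappa{j_*}\left[{\rm Im}(je^{i\chi})-I\right],\qquad
\chi'(0)=\chi'(1)=2\pi\phi .
$$
Here $j_*=\int|j|\,dx$ and $\kappa=(W/\lambda_J)^2$, with $\lambda_J$ the Josephson length belonging to $j_*$. The density $j$ may now be complex.

Write $\chi=\chi_0+2\pi\phi x+\psi$, with $\psi=\sum_{k\ge1}\psi_k\cos\pi kx$. Then
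$$
\psi_k=-\frac{2\kappa}{\pi^2k^2j_*}\int_0^1{\rm Im}(je^{i\chi})\cos\pi kx\,dx ,
$$
so that $|\psi_k|\le2\kappa/\pi^2k^2$. Because $\sum2/\pi^2k^2=1/3$, these equations define a contraction in the maximum norm for $\kappa<3$, and have one solution for each $\chi_0$.

Expand $e^{i\psi}-1$ in the functions $e^{i\pi kx}$. Its coefficients are bounded in modulus by the coefficients $C_k\geq0$ of
$$
\exp\Bigl(\sum_{l\ge1}\frac{2\kappa\cos\pi lx}{\pi^2l^2}\Bigr)-1 .
$$
The $C_k$ do not depend on $\phi$ or $\chi_0$, and their sum is $e^{\kappa/3}-1$. At $\phi=n$ the current $I={\rm Im}\int je^{i\chi}dx$ therefore differs from its unscreened value by at most $\sum_kC_k|J(n+k/2)|$. The same is true of its maximum $I_n$ over $\chi_0$. For each $k$, Parseval's identity gives $\sum_n|J(n+k/2)|^2=\|j\|^2$, where $\|j\|$ is the rms value. By Minkowski's inequality,
\begin{equation}
\Bigl[\sum_n(I_n-|j_n|)^2\Bigr]^{1/2}\le(e^{\kappa/3}-1)\|j\| .
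\label{screen}
\end{equation}

Suppose also that $j$ differs from a density of the form (\ref{j}) by an rms amount $\epsilon$. This can represent faceting, boundary cores that break time reversal \cite{Sigrist}, or barrier roughness in an application of (\ref{ratio}). Each of $I_0$, $\sqrt S$ and $I_0\sqrt F$ then lies within $\epsilon+(e^{\kappa/3}-1)\|j\|$ of its ideal value. This error does not grow with $N$ or $L$.

{\it Josephson currents in the $c$ direction.}
Consider a rectangular $c$-axis junction crossed by a single family of twinning planes, with the field parallel to these planes and to one edge. Equation (\ref{j}) again applies, with $\tilde g=0$ for even boundaries and $\bar g=0$ for odd ones \cite{Walker}. A violation of (\ref{main}) therefore excludes odd boundaries at that surface, for any barrier.

Walker suggested that the net current seen in \cite{Sun} might be due to unequal weights, and asked for these weights to be measured. The junction can provide this measurement itself. For odd boundaries and a uniform barrier $I_0=|\tilde g\sigma_0|$, and (\ref{sum}) gives
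\begin{equation}
\frac{(1-\mu)I_0^2}{I_0^2+S}\le\sigma_0^2\le\frac{I_0^2}{I_0^2+S}.
\end{equation}
An imbalance found by microscopy to lie below this range would point instead to an additional source of current, such as those proposed in \cite{Sigrist,Haslinger}.

{\it Conclusions.}
Twinning removes one component of the order parameter from the zero-field Josephson current, but that component reappears at the Fraunhofer minima. For equal weights and a uniform barrier, its magnitude can be measured above half a flux quantum per twin, and can be hidden below. For an unknown barrier, the predominance of the other component can be proved above one flux quantum per twin, and the currents $I_n$ cannot prove it below.

The second test works in one direction only, since shallow minima may be due to the barrier. It has the advantage of being insensitive to differences of transparency between the two twins. Differences of magnetic thickness enter it only through the weights. Such differences must be known and corrected for if (\ref{ratio}) is to give $s/d$. Both results concern the tunneling amplitudes $s$ and $d$, as in \cite{Walker}, rather than the gap function.

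The main practical requirement is that the necessary flux be reached before vortices enter the electrodes. For a magnetic thickness of $0.2\,\mu$m, half a flux quantum per twin corresponds to about 5~mT for twins $1\,\mu$m wide, and to 0.5~mT for twins $10\,\mu$m wide. The method is thus suited to the upper part of the range of twin widths, 0.1 to $10\,\mu$m, quoted for YBCO crystals \cite{Haslinger}. For finely twinned films the threshold may be out of reach, and (\ref{hide}) shows that no analysis of the low-field pattern can, for every arrangement of twins, make up for this.

\end{document}
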